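\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{times,enumerate,titlesec,tikz}
\usepackage{hyperref}

\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ug}{\mathcal{U}(\mathfrak{g})}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Bij}{\mathcal{B}_{\mathbf{i},\mathbf{j},\lambda}}
\newcommand{\wa}{\mathbf{a}}
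\newcommand{\wb}{\mathbf{b}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trR}{\operatorname{tr}_R}
\newcommand{\trL}{\operatorname{tr}_L}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Lau}{(\!(u^{-1})\!)}
\newcommand{\Pow}{[\![u^{-1}]\!]}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large KHOVANOV AND LAUDA'S BASIS THEOREM\\[3pt] FROM PARTIAL TRACES ON KLR ALGEBRAS}

\bigskip\hrule height 1.5pt\bigskip\bigskip

\begin{small}\begin{minipage}{14cm}
\noindent\textbf{Abstract --}
We give a short proof that Khovanov and Lauda's spanning sets are linear bases of the spaces of $2$-cells of their $2$-category $\Ug$, for every symmetrizable Kac-Moody algebra $\mathfrak g$ and over every field. We define left and right partial traces on the KLR algebras by a residue formula, and use them to pair the two halves of a KLR diagram cut along a vertical line. The right halves, modulo the radical of this pairing, form a representation of $\Ug$ that detects the basis. The proof needs no cyclotomic quotient, no deformation and no confluence analysis.

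\bigskip
\noindent\textbf{M.S.C. 2010 --} 17B37, 18D05, 20C08.
\end{minipage}\end{small}

\medskip
\begin{small}\begin{minipage}{12cm}
\renewcommand{\contentsname}{}
\setcounter{tocdepth}{2}
\tableofcontents
\end{minipage}\end{small}
\end{center}

\section*{Introduction}

Khovanov and Lauda \cite{KL3} and Rouquier \cite{Rou} attached to a symmetrizable Kac-Moody algebra $\mathfrak g$ a linear $2$-category $\Ug$, given by generators and relations. Their two definitions agree by a theorem of Brundan \cite{Bru}. Khovanov and Lauda exhibited a spanning set $\Bij$ for each space of $2$-cells, and called their calculus \emph{non-degenerate} when these sets are bases. They showed that $\Ug$ then categorifies Lusztig's idempotented quantum group. The purpose of this paper is to prove non-degeneracy by a few computations inside the Khovanov-Lauda-Rouquier (KLR) algebras.

\subsubsection*{Earlier proofs of non-degeneracy}
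The case of $\mathfrak{sl}_n$ was settled in \cite{KL3} using the cohomology of flag varieties. In infinite type, highest and lowest weight modules miss some weights altogether, and two other methods have been used. Webster \cite{Web2} treats all Cartan data. He starts from the categorification of highest weight modules by cyclotomic KLR algebras \cite{KK,Web1}, constructs a $2$-functor from $\Ug$ to a completion of the $2$-category of a larger Lie algebra, and deforms the categorification of the tensor product of a highest and a lowest weight module. A related argument for Heisenberg categories is given in \cite{BSW2}. Dupont \cite{Dup} treats the simply-laced case by rewriting modulo isotopy, which requires a quasi-termination argument and the examination of many families of critical branchings.

The proof below uses neither method. Besides Brundan's comparison of the two presentations and the spanning property of $\Bij$, its only input is the polynomial representation of the KLR algebras.

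\subsubsection*{Partial traces on KLR algebras}
In $\Ug$, one can close the last or the first strand of a diagram whose strands all point upward. We define these two operations directly, without reference to $\Ug$. Write the diagram as a combination of permutations with rational coefficients, keep the permutations that fix the strand, multiply by a generic Laurent series, and take a residue at infinity. Two properties of these partial traces matter: a closed loop can be moved across a strand (Lemma \ref{L:Move}), and the left and right traces commute (Lemma \ref{L:Commute}).

The traces are analogues of the Markov traces on Hecke algebras \cite{Jon}, and their values are dictated by the bubble and curl relations of \cite{KL3}. We write bubbles as generating series, as in \cite{BSW1}. On cyclotomic KLR algebras, partial traces are known \cite{Kas,SVV}, but there they are deduced from the categorical action. Here the action is deduced from the traces.

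\subsubsection*{Cutting closed diagrams}
Cut an upward diagram along a vertical line. The strands that cross the line spell a word $\ww$ in the letters $E_i$ and $F_i$. Gluing a left half to a right half and closing all the strands gives a pairing, and we let $V(\ww)$ be the space of right halves modulo its radical. This is an instance of the universal construction of \cite{BHMV}. Induction and restriction provide all of Rouquier's relations except the inversion relations, and we prove:

\begin{quote}
\noindent\textbf{Theorem \ref{T:Inversion}.} \emph{The inversion relations hold on $V$. Hence $V$ is a representation of $\Ug$.}
\end{quote}

\noindent The reason is that the relevant map is close to being surjective on right halves, and its transpose is close to being surjective on left halves. The two trace lemmas identify the defect with multiplication by a Laurent series, and the leading term of this series gives the result. The last step resembles the end of Kang and Kashiwara's argument in \cite{KK}.

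\subsubsection*{Categorification of quantum groups}
The representation $V$ separates upward diagrams, and a count of graded dimensions handles all the others.

\begin{quote}
\noindent\textbf{Theorem \ref{T:Basis}.} \emph{For any symmetrizable Kac-Moody algebra, any field, and any choices made in its definition, $\Bij$ is a linear basis of $\U(E_{\mathbf i}1_\lambda,E_{\mathbf j}1_\lambda)$.}
\end{quote}

\noindent This contains the basis theorem of \cite[Section 3.5]{Dup}. We work with the original parameters of \cite{KL3}. The theorem of \cite{Web2} allows more general parameters and ground rings, but assumes that the integers $i\cdot i/2$ are invertible, which we do not.

\subsubsection*{Organization of the paper}
Section \ref{S:Prelim} recalls the presentation of $\Ug$ and its spanning sets. Section \ref{S:Traces} defines the partial traces and establishes their properties. Section \ref{S:Rep} constructs $V$, proves the inversion relations and deduces the basis theorem.

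\section{Preliminaries}
\label{S:Prelim}

We fix a field $\K$. The horizontal composition of $2$-cells is written $\otimes$, and $fg$ is the vertical composite with $f$ on top of $g$. A $1$-cell also stands for its identity $2$-cell. For a Laurent series $F$ in $u^{-1}$, we write $[F]_+$ for its polynomial part, $[F]_-=F-[F]_+$, and $\Res_uF$ for the coefficient of $u^{-1}$. Rational functions of $u$ are expanded at infinity, so that $\Res_u F(u)/(u-x)=[F]_+(x)$.

\subsection{The $2$-category $\Ug$}

\subsubsection{Cartan datum}
Let $(I,\cdot)$ be a Cartan datum with $I$ finite. Fix a root datum of this type, with simple roots $\alpha_i$ and simple coroots $h_i$. For a weight $\mu$, put $\mu_i=\langle h_i,\mu\rangle$. Put $d_{ij}=-\langle h_i,\alpha_j\rangle$, and
\[
Q_{ii}=0,\qquad Q_{ij}=1\ \text{ if } i\cdot j=0,\qquad Q_{ij}(u,v)=u^{d_{ij}}+v^{d_{ji}}\ \text{ if } i\cdot j<0 .
\]

\subsubsection{Rouquier's presentation}
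Let $\U'$ be the linear $2$-category whose $0$-cells are the weights, with generating $1$-cells $E_i1_\mu:\mu\to\mu+\alpha_i$ and $F_i1_\mu:\mu\to\mu-\alpha_i$, and generating $2$-cells
\[
x:E_i\to E_i,\qquad \tau:E_iE_j\to E_jE_i,\qquad \eta:1\to F_iE_i,\qquad \eps:E_iF_i\to 1 .
\]
The relations say that $\eta$ and $\eps$ are the unit and counit of an adjunction $E_i\dashv F_i$, and that the KLR relations hold on $E_iE_j$ and on $E_iE_jE_k$:
\begin{equation}\label{E:KLR}
\begin{gathered}
\tau x_1-x_2\tau=x_1\tau-\tau x_2=\delta_{ij},\qquad \tau^2=Q_{ij}(x_1,x_2),\\
\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2=\delta_{ik}\,\frac{Q_{ij}(x_1,x_2)-Q_{ij}(x_3,x_2)}{x_1-x_3}.
\end{gathered}
\end{equation}
Strands are numbered from the left, $x_a$ is a dot on strand $a$, and $\tau_a$ crosses strands $a$ and $a+1$. We write $x_*$ for a dot on the last strand and $\tau_*$ for the crossing of the last two. A \emph{word} is a composite of generating $1$-cells, and it is \emph{upward} if it has no letter $F_i$. A word of length $m$ has \emph{gaps} $0,\dots,m$, each carrying a weight.

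Let $\sigma:E_jF_i\to F_iE_j$ be the mate $(F_iE_j\otimes\eps)(F_i\otimes\tau\otimes F_i)(\eta\otimes E_jF_i)$ of $\tau$. For $r\geq0$, put $\eta_r=(F_i\otimes x^r)\eta$ and $\eps_r=\eps(x^r\otimes F_i)$. The \emph{inversion relations} require the following maps $\rho$ to be invertible:
\begin{align*}
\sigma&:E_jF_i1_\mu\to F_iE_j1_\mu &&\text{if } i\neq j,\\
(\sigma,\eps_0,\dots,\eps_{\mu_i-1})&:E_iF_i1_\mu\to F_iE_i1_\mu\oplus 1_\mu^{\oplus\mu_i} &&\text{if }\mu_i\geq0,\\
(\sigma,\eta_0,\dots,\eta_{-\mu_i-1})&:E_iF_i1_\mu\oplus 1_\mu^{\oplus(-\mu_i)}\to F_iE_i1_\mu &&\text{if }\mu_i\leq0 .
\end{align*}
By \cite[Main Theorem]{Bru}, adjoining inverses of these maps to $\U'$ gives Khovanov and Lauda's $2$-category $\U=\Ug$, with $2$-cells of all degrees allowed.

\subsubsection{Bubbles}
The leftward cup $\eta':1_\lambda\to E_iF_i1_\lambda$ and the leftward cap $\eps':F_iE_i1_\lambda\to1_\lambda$ of $\U$ satisfy, by their definition in \cite[Section 1]{Bru},
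\begin{align}
\sigma\eta'&=-\delta_{\lambda_i,0}\,\eta, & \eps_r\eta'&=\delta_{r,\lambda_i-1}\quad(0\leq r<\lambda_i) &&\text{if }\lambda_i\geq0,\label{E:Cup}\\
\eps'\sigma&=0, & \eps'\eta_r&=\delta_{r,-\lambda_i-1}\quad(0\leq r<-\lambda_i) &&\text{if }\lambda_i<0.\label{E:Cap}
\end{align}
For $r\geq1$, let $c_{i,r}$ be the bubble $\eps_{\lambda_i-1+r}\,\eta'$ in the first case, and $\eps'\eta_{-\lambda_i-1+r}$ in the second.

\subsection{Khovanov and Lauda's spanning sets}

\subsubsection{The sets $\Bij$}
Let $E_{\mathbf i}1_\lambda$ and $E_{\mathbf j}1_\lambda$ be the words given by two signed sequences. A \emph{pairing} is a matching of their letters that can be drawn with oriented strands labelled by $I$. For each pairing, choose a \emph{minimal} diagram, in which no strand crosses itself and no two strands cross twice, and choose a point on each strand away from the crossings. The set $\Bij$ consists of these diagrams, with any number of dots at the chosen points and any monomial in the $c_{i,r}$ on the right. It spans $\U(E_{\mathbf i}1_\lambda,E_{\mathbf j}1_\lambda)$ by \cite[Proposition 3.11]{KL3}. For each $i$, one may use the bubbles of the opposite orientation instead, since the infinite Grassmannian relation is an invertible triangular change of variables.

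\subsubsection{Degrees}\label{SSS:Degrees}
The $2$-category $\U$ is graded. A dot labelled $i$ has degree $i\cdot i$, the bubble $c_{i,r}$ has degree $r\,(i\cdot i)$, and $\sigma$ has degree $0$. When the outer region has weight $\mu$,
\[
\deg\eta=\tfrac{i\cdot i}{2}(1+\mu_i),\qquad \deg\eps=\deg\eta'=\tfrac{i\cdot i}{2}(1-\mu_i).
\]
The degree of a minimal diagram depends only on its pairing and on $\lambda$, see \cite[Section 2.2]{KL3}. The set $\Bij$ has finitely many elements in each degree.

\section{Partial traces on the KLR algebras}
\label{S:Traces}

In this section we adjoin formal bubbles to the KLR algebras and define the two partial traces. The letters $W,X,Y,Z$ denote upward words.

\subsection{KLR algebras with formal bubbles}

\subsubsection{The $2$-category $\cH$}
Put $\kappa_{ij}(u,x)=Q_{ij}(u,x)$ for $i\neq j$, and $\kappa_{ii}(u,x)=(u-x)^{-2}$. In both cases the leading term in $u$ is $u^{d_{ij}}$. Let $\Pi$ be the polynomial ring over $\K$ in variables $b_{i,r}$, for $i\in I$ and $r\geq1$. Let $\cH$ be the linear $2$-category whose $1$-cells are the upward words, and whose $2$-cells are generated by $x$, $\tau$ and by endomorphisms $b_{i,r}$ of each $1_\mu$. To a region of weight $\mu$ we attach the series
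\[
\beta_i(u)=u^{-\mu_i}\Big(1+\sum_{r\geq1}b_{i,r}u^{-r}\Big).
\]
The relations of $\cH$ are \eqref{E:KLR} and the bubble slide
\begin{equation}\label{E:Slide}
\beta_i(u)\otimes E_j=\kappa_{ij}(u,x)\,\big(E_j\otimes\beta_i(u)\big).
\end{equation}

\subsubsection{Permutations with rational coefficients}
For $Y$ of length $n$, let $K_Y=\Pi\otimes\K(x_1,\dots,x_n)$, where $\Pi$ is attached to the rightmost region and the series of the other regions are defined by \eqref{E:Slide}. These changes of variables are unitriangular, so we may just as well attach $\Pi$ to any other region. A permutation $w$ carrying the labels of $X$ to those of $Y$ gives an isomorphism $K_X\to K_Y$ that sends $x_a$ to $x_{w(a)}$ and fixes the series of both outer regions. Let
\[
\cS(X,Y)=\bigoplus_w K_Y\,w,
\]
with composition given by $wf=w(f)w$. Choose a total order on $I$, let $s$ be the transposition, and represent a crossing with source $E_iE_j$ by
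\begin{equation}\label{E:Pol}
\tau=\frac1{x_1-x_2}(1-s)\ \text{ if }i=j,\qquad \tau=s\ \text{ if }i<j,\qquad \tau=Q_{ji}(x_1,x_2)\,s\ \text{ if }i>j .
\end{equation}
Let $\bar\tau$ be the term of $\tau$ that contains $s$. On $E_iE_j$ we have
\begin{equation}\label{E:Square}
\bar\tau^2=(-1)^{\delta_{ij}}\kappa_{ij}(x_1,x_2)=(-1)^{\delta_{ij}}\kappa_{ji}(x_2,x_1).
\end{equation}
The next lemma is standard \cite{KL1,KL2,Rou}. We choose a reduced expression for each $w$, and let $\tau_w$ be the corresponding product of crossings.

\begin{lemma}\label{L:KLR}
\begin{enumerate}[\bf i)]
\item The formulas \eqref{E:Pol} embed $\cH(X,Y)$ in $\cS(X,Y)$. The $\tau_w$, multiplied by monomials in the dots and by monomials in the $b_{i,r}$, form a basis. The dots may be put at the top or at the bottom, and the $b_{i,r}$ in either outer region.
\item The space $\cH(XE_j,YE_i)$ is spanned by the $2$-cells $(f\otimes E_i)\,\tau_*\,(f'\otimes E_j)$ and, if $i=j$, the $2$-cells $f\otimes x^r$. The space $\cH(E_iX,E_jY)$ is spanned by the $2$-cells $(E_j\otimes f)\,\tau_1\,(E_i\otimes f')$ and, if $i=j$, the $2$-cells $x^r\otimes f$.
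\end{enumerate}
\end{lemma}

\begin{proof}
The formulas \eqref{E:Pol} are those of the polynomial representation \cite[Proposition 3.12]{Rou}, so they satisfy \eqref{E:KLR}. The series of a region commutes with the crossings on either side of it, because it differs from the series of an outer region by a symmetric product of factors $\kappa_{ij}^{\pm1}$. Hence the map is well defined. Modulo diagrams with fewer crossings, dots slide, the braid relations hold and $\tau^2=0$, so the listed elements span. Their images are independent, since $\tau_w$ is a non-zero multiple of $w$ plus shorter permutations.

For \textbf{ii)}, choose reduced expressions in which the last transposition occurs at most once, put the $b_{i,r}$ on the left, and use \eqref{E:KLR} to move the dots of the last strand across $\tau_*$. The second statement is symmetric.
\end{proof}

\subsection{Left and right traces}

\subsubsection{Definition}
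For $g\in\cH(XE_i,YE_i)$, let $g^\circ$ be the sum of the terms of $g$ whose permutation fixes the last strand. Call $u$ the variable of this strand, attach $\Pi$ to the leftmost region, and expand $g^\circ$ in $\cS(X,Y)\Lau$. For $g\in\cH(E_iX,E_iY)$, define ${}^\circ g$ in the same way from the first strand, with $\Pi$ attached to the rightmost region. We set
\[
\trR(g)=\Res_u\ \beta_i(u)\,g^\circ,\qquad \trL(g)=\Res_u\ \beta_i(u)^{-1}\ {}^\circ g .
\]
Here $\beta_i$ is the series of the region between $Y$ and the strand being closed.

\begin{lemma}\label{L:Values}
Both traces take values in $\cH(X,Y)$. They satisfy
\begin{equation}\label{E:Bimod}
\trR\big((f\otimes E_i)\,g\,(f'\otimes E_i)\big)=f\trR(g)f',\qquad
\trL\big((E_i\otimes f)\,g\,(E_i\otimes f')\big)=f\trL(g)f',
\end{equation}
and, when all the dots and crossings shown are labelled by $i$,
\begin{align}
\trR(x_*^r)&=\Res_u u^r\beta_i, & \trR(x_*^r\tau_*)&=-[u^r\beta_i]_+(x_*),\label{E:ValR}\\
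\trL(x_1^r)&=\Res_u u^r\beta_i^{-1}, & \trL(x_1^r\tau_1)&=[u^r\beta_i^{-1}]_+(x_1).\label{E:ValL}
\end{align}
The dots on the right-hand sides lie on the last, respectively the first, remaining strand.
\end{lemma}

\begin{proof}
The identities \eqref{E:Bimod} hold because $\beta_i$ commutes with $f$. The values follow from $\tau_*^\circ=1/(x_*-u)$ and ${}^\circ\tau_1=1/(u-x_1)$. With Lemma \ref{L:KLR} \textbf{ii)}, they show that the traces land in $\cH$.
\end{proof}

\begin{lemma}\label{L:Move}
Fix $i\in I$ and an upward word $Z$. There are $2$-cells $\xi:ZE_i\to E_iZ$ and $\xi':E_iZ\to ZE_i$, and finitely many pairs $\zeta:Z\to E_iW$ and $\zeta':E_iW\to Z$, such that
\begin{equation}\label{E:Move}
\trR(y)\otimes Z=\trR\big((Y\otimes\xi')(y\otimes Z)(X\otimes\xi)\big)+\sum_{(\zeta,\zeta')}(Y\otimes\zeta')(y\otimes W)(X\otimes\zeta)
\end{equation}
for all $X$, $Y$ that can be placed on the left of $Z$ and all $y\in\cH(XE_i,YE_i)$. The mirror statement holds for $Z\otimes\trL(y)$.
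\end{lemma}

\begin{proof}
The empty word is trivial. Let $Z=E_j$, and put $y^+=\tau_*(y\otimes E_j)\tau_*\in\cH(XE_jE_i,YE_jE_i)$. Call $z$ and $u$ the variables of its last two strands, and $s$ their transposition. Let $w$ be a permutation occurring in $y$. Then $w$ fixes the last strand of $y^+$, while $sw$ and $ws$ do not, and $sws$ does exactly when $w$ fixes the last strand of $y$.

If $i\neq j$, then \eqref{E:Square} gives $(y^+)^\circ=\kappa_{ij}(u,z)\,y^\circ$. If $i=j$, write the upper crossing as $\frac1{z-u}(1-s)$ and the lower one as $(1+s)\frac1{z-u}$. This gives
\[
(y^+)^\circ=\frac1{u-z}\,y\,\frac1{u-z}-\kappa_{ii}(u,z)\,y^\circ .
\]
Multiply by the series $\beta_i$ of the region on the right of $YE_j$. By \eqref{E:Slide}, the factor $\kappa_{ij}(u,z)$ turns it into the series on the right of $Y$. Taking residues, we get
\begin{equation}\label{E:OneStep}
\trR(y)\otimes E_j=(-1)^{\delta_{ij}}\trR(y^+)+\delta_{ij}\sum_{r,r'\geq0}\big(\Res_u u^{-r-r'-2}\beta_i\big)\,z^r\,y\,z^{r'} .
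\end{equation}
The sum is finite, and its range depends only on the weight. So \eqref{E:OneStep} has the form \eqref{E:Move}.

For $Z=E_jZ_1$, compose \eqref{E:OneStep} with $Z_1$ on the right and apply the induction hypothesis to $\trR(y^+)\otimes Z_1$. The computation for $\trL$ is the same, read from right to left.
\end{proof}

\begin{lemma}\label{L:Commute}
For $g\in\cH(E_jXE_i,E_jYE_i)$, we have $\trL\trR(g)=\trR\trL(g)$.
\end{lemma}

\begin{proof}
Number the strands $0,\dots,n+1$, and put $u=x_0$ and $v=x_{n+1}$. Let $\beta^L$ and $\beta^R$ be the series on the left and on the right of $Y$. Any formal bubble in $g$ can be slid next to $Y$ and taken out by \eqref{E:Bimod}, so we may assume that $g$ involves only dots and crossings. The two sides are then obtained by applying $\Res_u\Res_v$ and $\Res_v\Res_u$ to
\[
\beta^L_j(u)^{-1}\,\beta^R_i(v)\ {}^\circ g^\circ ,
\]
where ${}^\circ g^\circ$ is the part of $g$ that fixes both outer strands. The two orders agree on the product of a series in $u$ and a series in $v$, whereas
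\begin{equation}\label{E:Fubini}
(\Res_u\Res_v-\Res_v\Res_u)\,\frac{F(u)G(v)}{u-v}=-\Res_u\big(F\,[G]_++[F]_+\,G\big)=-\Res_u FG .
\end{equation}

We apply Lemma \ref{L:KLR} \textbf{ii)}. If $g=f\otimes x^r$, the two orders agree. Otherwise $g^\circ=f\,\frac1{x_n-v}\,f'$, where $f$ and $f'$ are diagrams on the strands $0,\dots,n$. Hence
\[
{}^\circ g^\circ=\sum_{a=0}^n\frac{1}{x_a-v}\,h_a(u),
\]
where $h_a$ is the sum of the products of a term of $f$ sending $n$ to $a$ and a term of $f'$, such that the product fixes $0$. The two orders agree on the summands with $a\geq1$, and $h_0=0$ unless $i=j$. So let $i=j$. By \eqref{E:Fubini}, the difference of the two sides is $-\Res_u\kappa(u)^{-1}h_0(u)$, where
\[
\kappa(u)=\beta^L_i(u)/\beta^R_i(u)=\prod_{a=1}^n\kappa_{ik_a}(u,x_a),\qquad Y=E_{k_1}\cdots E_{k_n}.
\]

By Lemma \ref{L:KLR} \textbf{i)}, we may assume that $f=(x^r\otimes f_1)\,\tau_0\tau_1\cdots\tau_{a-1}$ and $f'=\tau_{a'-1}\cdots\tau_1\tau_0\,(x^{r'}\otimes f_1')$. A term of $f$ can send $n$ to $0$ only if $a=n$ and each $\tau$ in this product is replaced by $\bar\tau$. The same holds for a term of $f'$ sending $0$ to $n$. By \eqref{E:Square}, either $h_0=0$ or
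\[
h_0(u)=u^{r+r'}f_1\,\bar\tau_0\cdots\bar\tau_{n-1}\,\bar\tau_{n-1}\cdots\bar\tau_0\,f_1'=\pm u^{r+r'}\kappa(u)\,f_1f_1' .
\]
Thus $\kappa^{-1}h_0$ is a polynomial in $u$, and its residue is zero.
\end{proof}

\begin{lemma}\label{L:Nondeg}
If $g\in\cH(X,Y)$ is non-zero and has $n$ strands, then $\trL^n(gh)\neq0$ for some $h\in\cH(Y,X)$.
\end{lemma}

\begin{proof}
Let $w$ be a shortest permutation occurring in $g$. Then $f=g\,\tau_{w^{-1}}$ has a non-zero coefficient $f_e$ at the identity permutation. The corresponding coefficient of $\trL(fx_1^r)$ is $\Res_u u^r\beta_i^{-1}f_e$. If this vanished for all $r\geq0$, then $\beta_i^{-1}f_e$ would be a non-zero polynomial in $u$, and $\beta_i$ would be a rational function of $u$. Its coefficients would then lie in a finitely generated field extension of $\K$, which is impossible for infinitely many algebraically independent elements. So some $\trL(fx_1^r)$ again has a non-zero coefficient at the identity. Repeating this for each strand and using \eqref{E:Bimod}, we find a suitable $h$ of the form $\tau_{w^{-1}}x_1^{r_1}\cdots x_n^{r_n}$.
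\end{proof}

\section{A representation of Khovanov-Lauda-Rouquier's $2$-category}
\label{S:Rep}

In this section we build a representation of $\U$ from the traces, and deduce the basis theorem. We fix a weight $\lambda$.

\subsection{Half diagrams}

\subsubsection{Right and left halves}
Let $\ww$ be a word of length $m$ whose last gap has weight $\lambda$. A \emph{right half} for $\ww$ is a sequence $p=(p_0,\dots,p_m)$ of $2$-cells $p_k:X_k\to Y_k$ of $\cH$, where the left region of $p_k$ has the weight of gap $k$. A \emph{left half} is a sequence $p'$ of $2$-cells $p'_k:X'_k\to Y'_k$ whose right regions have these weights. We require $Y_m=X_0$ and $Y'_m=X'_0$, and for $1\leq k\leq m$:
\[
\begin{array}{lll}
Y_{k-1}=E_iX_k, & X'_k=Y'_{k-1}E_i & \text{if the $k$-th letter is }E_i,\\[2pt]
X_k=E_iY_{k-1}, & Y'_{k-1}=X'_kE_i & \text{if the $k$-th letter is }F_i .
\end{array}
\]
Then $Y'_{k-1}Y_{k-1}=X'_kX_k$, so the two halves glue to an endomorphism $(p'_m\otimes p_m)\cdots(p'_0\otimes p_0)$ of $X'_0X_0$. The word is read upward along the cut. For $\ww=E_jF_i$ the picture is the following, with thick lines standing for several strands.
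\[
\begin{tikzpicture}[scale=.75]
\draw[dashed] (0,-.8)--(0,4);
\foreach \k/\y in {0/0,1/1.6,2/3.2}{
 \draw (-2,\y-.35) rectangle (-.4,\y+.35); \node at (-1.2,\y){\small$p'_{\k}$};
 \draw (.4,\y-.35) rectangle (2,\y+.35); \node at (1.2,\y){\small$p_{\k}$};}
\foreach \x in {-1.6,1.6}{
 \draw[line width=2pt] (\x,-.8)--(\x,-.35); \draw[line width=2pt] (\x,.35)--(\x,1.25);
 \draw[line width=2pt] (\x,1.95)--(\x,2.85); \draw[line width=2pt] (\x,3.55)--(\x,4);}
\draw[->,thick] (.7,.35) to[out=90,in=-90] (-.7,1.25);
\draw[->,thick] (-.7,1.95) to[out=90,in=-90] (.7,2.85);
\node at (.9,.8){\small$j$}; \node at (-.9,2.4){\small$i$};
\end{tikzpicture}
\]

Let $P(\ww)$ be the vector space spanned by the right halves, modulo linearity in each entry and the \emph{sliding relations}
\[
\big(\dots,(E_i\otimes f)p_{k-1},\,p_k,\dots\big)=\big(\dots,p_{k-1},\,p_kf,\dots\big),\qquad
\big(\dots,fp_{k-1},\,p_k,\dots\big)=\big(\dots,p_{k-1},\,p_k(E_i\otimes f),\dots\big),
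\]
at a letter $E_i$ and at a letter $F_i$ respectively. Define $P'(\ww)$ from the left halves in the same way, with $f\otimes E_i$ in place of $E_i\otimes f$. Closing the strands of $X_0$ to the right and those of $X'_0$ to the left gives a bilinear map $P'(\ww)\times P(\ww)\to\Pi$,
\begin{equation}\label{E:Pairing}
\langle p',p\rangle=\trL^{|X'_0|}\,\trR^{|X_0|}\big((p'_m\otimes p_m)\cdots(p'_0\otimes p_0)\big),
\end{equation}
where $|X|$ is the length of $X$. It is well defined, because sliding does not change the glued diagram.

\subsubsection{The action of $\U'$}
Consider contravariant linear functors $M$ on the categories of upward words of $\cH$. Let $F_i$ act by restriction, $(F_iM)(X)=M(E_iX)$, and let $E_i$ act by its left adjoint, which is induction. Induction sends $\cH(-,Z)$ to $\cH(-,E_iZ)$, so $x$ and $\tau$ act on these functors and satisfy \eqref{E:KLR}. This is a $2$-representation of $\U'$. Writing out the tensor products that define induction gives
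\[
P(\ww)=\bigoplus_Z\big(\ww\cdot\cH(-,Z)\big)(Z),
\]
where $Z$ runs over the upward words with left weight $\lambda$. Hence the $2$-cells of $\U'$ act on the spaces $P(\ww)$, compatibly with all the relations of $\U'$.

We make the action explicit, showing only the entries that change. A dot or a crossing on letters $E$ acts by inserting a dot or a crossing on the strands that leave the right half at these letters. By sliding, the three entries of a right half around $E_jF_i$ can be written $(f',1,f)$, and those around $F_iE_j$ can be written $(1,y,1)$. Then
\begin{equation}\label{E:Right}
\begin{gathered}
\sigma(f',1,f)=\big(1,\,(E_j\otimes f)\,\tau_1\,(E_i\otimes f'),\,1\big),\\
\eta_r(f)=(1,\,x^r\otimes f,\,1),\qquad \eps_r(f',1,f)=(f\,x_1^r\,f').
\end{gathered}
\end{equation}

Each of these operators has an adjoint for \eqref{E:Pairing}. A dot or a crossing on the cut can be counted with either half. For a left half the roles of $E_jF_i$ and $F_iE_j$ are exchanged, and we put
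\begin{equation}\label{E:Left}
\begin{gathered}
\sigma^*(f',1,f)=\big(1,\,(f\otimes E_i)\,\tau_*\,(f'\otimes E_j),\,1\big),\\
\eps_r^*(f)=(1,\,f\otimes x^r,\,1),\qquad \eta_r^*(f',1,f)=(f\,x_*^r\,f').
\end{gathered}
\end{equation}
In each case, the two sides of the adjunction identity come from the same glued diagram. For the same reason, the coefficients of the series $\beta_i$ in a gap are self-adjoint operators; they act on the left region of $p_k$ and on the right region of $p'_k$. Therefore all these operators, and so all the $2$-cells of $\U'$, act on the quotients
\[
V(\ww)=P(\ww)\,\big/\,\{p\mid\langle p',p\rangle=0\text{ for all }p'\in P'(\ww)\}.
\]

\begin{theorem}\label{T:Inversion}
Each map $\rho$, composed with arbitrary words on its left and right, acts invertibly on $V$. Hence the action of $\U'$ on $V$ extends to $\U$.
\end{theorem}

\subsection{The inversion relations}

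We now prove Theorem \ref{T:Inversion}. Fix $i,j\in I$ and words $\wa,\wb$, where $\wb$ goes from $\lambda$ to $\mu$. Put
\[
V_{EF}=V(\wa E_jF_i\wb),\qquad V_{FE}=V(\wa F_iE_j\wb),\qquad V_1=V(\wa\wb),
\]
with the convention that $V_1=0$ if $i\neq j$. We use the same subscripts for $P$ and $P'$. Let $\beta$ be the series $\beta_i$ in the gap between $\wa$ and $\wb$. For $\phi=\sum_r\phi_ru^r\in V_1[u]$ and $v\in V_{EF}$, put
\[
\eta(\phi)=\sum_r\eta_r\phi_r\in V_{FE},\qquad \eps(v)=\sum_{r\geq0}(\eps_rv)\,u^{-r-1}\in u^{-1}V_1\Pow .
\]

\begin{lemma}\label{L:Half}
We have $V_{FE}=\sigma V_{EF}+\eta(V_1[u])$. If $v\in V_{EF}$ satisfies $\sigma v=0$ and $\eps(v)=0$, then $v=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:KLR} \textbf{ii)} and \eqref{E:Right}, the images of $\sigma$ and of the $\eta_r$ span $P_{FE}$. This is the first claim. By the same lemma and \eqref{E:Left}, the images of $\sigma^*$ and of the $\eps_r^*$ span $P'_{EF}$. So $v$ as in the second claim pairs to zero with every left half.
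\end{proof}

For $i\neq j$, this says that $\sigma$ is bijective. From now on, let $i=j$. By \eqref{E:Bimod}, there are well-defined linear maps
\[
T_r:P'_{EF}\to P'_1,\quad(1,y,1)\mapsto\big(\trR(x_*^ry)\big),\qquad
S_r:P_{FE}\to P_1,\quad(1,y,1)\mapsto\big(\trL(x_1^ry)\big).
\]

\begin{lemma}\label{L:Adjoint}
Let $r\geq0$.
\begin{enumerate}[\bf i)]
\item For each $p\in P_1$, there is $\tilde p\in P_{EF}$ such that $\langle p',\tilde p\rangle=\langle T_rp',p\rangle$ for all $p'\in P'_{EF}$.
\item For each $p'\in P'_1$, there is $\tilde p'\in P'_{FE}$ such that $\langle\tilde p',p\rangle=\langle p',S_rp\rangle$ for all $p\in P_{FE}$. In particular, $S_r$ induces a map $V_{FE}\to V_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take for $p$ a single right half. Let $p_k$ be its entry in the gap between $\wa$ and $\wb$, and let $Z$ be the target of $p_k$. If $p'=(\dots,1,y,1,\dots)$, then the diagram glued from $T_rp'$ and $p$ has the form
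\[
D_2\,\big(\trR(x_*^ry)\otimes Z\big)\,D_1,
\]
where $D_1$ contains $p_k$ and the earlier entries, and $D_2$ contains the later ones. Expand the middle factor by \eqref{E:Move}. The term indexed by $(\zeta,\zeta')$ gives the diagram glued from $p'$ and the right half
\[
(p_0,\ \dots,\ p_{k-1},\ \zeta p_k,\ 1,\ \zeta'x_1^r,\ p_{k+1},\ \dots,\ p_m).
\]
By \eqref{E:Bimod}, the remaining term gives $\trR$ of the diagram glued from $p'$ and the right half
\[
\big(p_0\otimes E_i,\ \dots,\ p_{k-1}\otimes E_i,\ \xi(p_k\otimes E_i),\ 1,\ \xi'x_1^r,\ p_{k+1}\otimes E_i,\ \dots,\ p_m\otimes E_i\big).
\]
This half has one more strand, and the extra $\trR$ is exactly the one that closes it in \eqref{E:Pairing}. None of these right halves depends on $p'$, so we can take their sum for $\tilde p$.

The proof of \textbf{ii)} is the mirror image. It produces an extra $\trL$ that is applied before the right traces of \eqref{E:Pairing}, and Lemma \ref{L:Commute} allows us to apply it after them.
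\end{proof}

\begin{proposition}\label{P:Kernel}
Let $\Gamma$ be the space of pairs $(v,\phi)\in V_{EF}\oplus V_1[u]$ such that $\sigma v+\eta(\phi)=0$. The map $(v,\phi)\mapsto\phi+\eps(v)$ is an isomorphism from $\Gamma$ onto the subspace $\beta\,V_1[u]$ of $V_1\Lau$.
\end{proposition}

\begin{proof}
The map is injective by Lemma \ref{L:Half}. By \eqref{E:Bimod}, \eqref{E:ValL} and \eqref{E:Right}, we have
\begin{equation}\label{E:S}
S_r\big(\sigma v+\eta(\phi)\big)=\Res_u\,u^r\beta^{-1}\big(\phi+\eps(v)\big)
\end{equation}
for all $v$ and $\phi$. This holds in $V_1$ by Lemma \ref{L:Adjoint} \textbf{ii)}. If $(v,\phi)\in\Gamma$, the left side vanishes for all $r\geq0$, so $\beta^{-1}(\phi+\eps(v))$ is a polynomial.

Conversely, let $p\in P_1$ and $r\geq0$, and take $\tilde p$ as in Lemma \ref{L:Adjoint} \textbf{i)}. Write $u^r\beta=\sum_n\gamma_nu^n$. By \eqref{E:Bimod}, \eqref{E:ValR} and \eqref{E:Left}, we have $T_r\eps_n^*=\gamma_{-n-1}$ for $n\geq0$, and $T_r\sigma^*=-\sum_{n\geq0}\gamma_n\eta_n^*$. Taking adjoints, we get in $V$
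\[
\eps(\tilde p)=[u^r\beta\,p]_-,\qquad \sigma\tilde p=-\eta\big([u^r\beta\,p]_+\big).
\]
So $(\tilde p,[u^r\beta\,p]_+)$ lies in $\Gamma$, and its image is $u^r\beta\,p$.
\end{proof}

\subsubsection{Proof of Theorem \ref{T:Inversion}}
Put $N=u^{-\mu_i-1}V_1\Pow$. Since $\beta$ has leading term $u^{-\mu_i}$, multiplication by $\beta$ is an automorphism of $V_1\Lau$ that carries $u^{-1}V_1\Pow$ onto $N$. Hence
\begin{equation}\label{E:Split}
V_1\Lau=\beta\,V_1[u]\oplus N .
\end{equation}
Consider the map
\[
\Phi:V_{EF}\oplus V_1[u]\longrightarrow V_{FE}\oplus\big(V_1\Lau/N\big),\qquad(v,\phi)\longmapsto\big(\sigma v+\eta(\phi),\ \phi+\eps(v)\big).
\]
Its first component is surjective by Lemma \ref{L:Half}, and has kernel $\Gamma$. Its second component is bijective on $\Gamma$, by Proposition \ref{P:Kernel} and \eqref{E:Split}. So $\Phi$ is bijective. If $\mu_i\geq0$, then $\Phi$ is block triangular, with diagonal blocks $\rho$ and the identity of $V_1[u]$. If $\mu_i\leq0$, it is block triangular, with diagonal blocks $\rho$ and the identity of $u^{-\mu_i}V_1[u]$. In both cases $\rho$ is bijective.

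It remains to extend the action. For a weight $\nu$, consider the category whose objects are the words with right weight $\nu$ and whose morphisms are the $2$-cells of $\U'$. Let $\mathcal C_\nu$ be the category of linear functors $M$ from it to vector spaces that invert all the maps $\wa\otimes\rho\otimes\wb$. The formula $(\ww\cdot M)(\wa)=M(\wa\ww)$ defines a $2$-representation of $\U'$ on the categories $\mathcal C_\nu$ in which each $\rho$ is invertible, hence a $2$-representation of $\U$. We have shown that $V\in\mathcal C_\lambda$, and $V(\ww)$ is the value of $\ww\cdot V$ at the empty word. \qed

\begin{corollary}\label{C:Bubbles}
The bubble $c_{i,r}$ acts on $V(1_\lambda)$ as $b_{i,r}$ if $\lambda_i\geq0$, and as the coefficient of $u^{\lambda_i-r}$ in $\beta_i^{-1}$ if $\lambda_i<0$. These elements generate $\Pi$ freely.
\end{corollary}

\begin{proof}
Take $\wa$ and $\wb$ empty. Let $\lambda_i\geq0$ and $v\in V_1$. By \eqref{E:Cup}, the pair $(\eta'v,\delta_{\lambda_i,0}v)$ lies in $\Gamma$, and its image $\delta_{\lambda_i,0}v+\eps(\eta'v)$ is congruent to $\beta v$ modulo $N$. By Proposition \ref{P:Kernel} and \eqref{E:Split}, it equals $\beta v$. Let now $\lambda_i<0$. By \eqref{E:Cap} and \eqref{E:S}, the maps $\eps'$ and $S_0$ have the same composite with $\rho$. So they are equal, and $\eps'\eta_n=\Res_uu^n\beta^{-1}$. The last claim holds because inverting a series is a triangular change of variables.
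\end{proof}

\subsection{Categorification of quantum groups}

\begin{theorem}\label{T:Basis}
For any symmetrizable Kac-Moody algebra, any field $\K$, and any choices made in its definition, the set $\Bij$ is a linear basis of $\U(E_{\mathbf i}1_\lambda,E_{\mathbf j}1_\lambda)$.
\end{theorem}

\begin{proof}
The set spans and is finite in each degree. It is therefore enough to show that its graded cardinality, which does not depend on the choices, is the graded dimension of the space. We proceed in two steps.

\textbf{i)} Suppose first that both words are upward, say $X$ and $Y$, of length $n$. Choose the set consisting of the $\tau_w$ with dots at the bottom and bubbles on the right. Let $g$ be a non-trivial linear combination of its elements. Replacing each $c_{i,r}$ by the element of $\Pi$ given by Corollary \ref{C:Bubbles}, we get a $2$-cell $\bar g\in\cH(X,Y)$, which is non-zero by Lemma \ref{L:KLR} \textbf{i)}. Bend the lower ends of $g$ upward on the left, using nested cups $\eta$, and apply the resulting $2$-cell to the class of $(1)$ in $V(1_\lambda)$. By \eqref{E:Right}, we get the class of the right half $(1,\dots,1,\bar g,1,\dots,1)$. Its pairing with the left half $(h,1,\dots,1)$ is $\trL^n(\bar gh)$, which is non-zero for some $h$ by Lemma \ref{L:Nondeg}. So $g\neq0$ in $\U$, and the theorem holds for upward words.

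\textbf{ii)} Bending all the lower ends upward on the left is an isomorphism on spaces of $2$-cells and a bijection on pairings, and it shifts all degrees by the same constant. So we may assume that the source is $1_\lambda$. Let $D(\ww)$ be the graded dimension of $\U(1_\lambda,\ww)$, and let $B(\ww)$ be the graded cardinality of its spanning set. By \textbf{i)}, we have $D(\ww)=B(\ww)$ when all the letters $F$ of $\ww$ precede all its letters $E$.

Put $q_i=q^{i\cdot i/2}$, and let $\mu$ be the left weight of $\wb$. The inversion relations and the degrees in \ref{SSS:Degrees} give
\begin{equation}\label{E:Rec}
D(\wa E_jF_i\wb)-D(\wa F_iE_j\wb)=\delta_{ij}\,\frac{q_i^{1-\mu_i}-q_i^{1+\mu_i}}{1-q_i^2}\,D(\wa\wb).
\end{equation}
The series $B$ satisfies the same identity. Indeed, the pairings of the two words that do not join the two displayed letters are in bijection. The strands ending at these letters cross in exactly one of two corresponding pairings, and a minimal diagram for it is obtained from a minimal diagram for the other by adding a sideways crossing, of degree $0$. So these pairings cancel in the difference. The remaining ones exist only for $i=j$. They come from a pairing of $\wa\wb$ by adding a cup, of degree $\frac{i\cdot i}{2}(1-\mu_i)$ for the first word and $\frac{i\cdot i}{2}(1+\mu_i)$ for the second, and the dots on this cup give the factor $1/(1-q_i^2)$.

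Hence $D=B$, by induction on the length of the word and then on the number of pairs formed by a letter $E$ and a later letter $F$.
\end{proof}

Khovanov and Lauda defined a homomorphism $\gamma$ from Lusztig's integral idempotented form ${}_{\mathcal A}\dot{\mathbf U}$ of the quantum group to the split Grothendieck ring of the graded Karoubi envelope of $\Ug$. They proved that $\gamma$ is surjective, and that it is injective when the calculus is non-degenerate \cite[Theorems 1.1 and 1.2]{KL3}. Theorem \ref{T:Basis} therefore gives:

\begin{corollary}
For any symmetrizable Kac-Moody algebra $\mathfrak g$ and any field $\K$, the map $\gamma$ is an isomorphism, so that $\Ug$ categorifies ${}_{\mathcal A}\dot{\mathbf U}$.
\end{corollary}

\begin{small}
\begin{thebibliography}{99}

\bibitem{BHMV} C.~Blanchet, N.~Habegger, G.~Masbaum and P.~Vogel. Topological quantum field theories derived from the Kauffman bracket. \emph{Topology} 34 (1995), 883--927.

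\bibitem{Bru} J.~Brundan. On the definition of Kac-Moody $2$-category. \emph{Math. Ann.} 364 (2016), 353--372. arXiv:1501.00350.

\bibitem{BSW2} J.~Brundan, A.~Savage and B.~Webster. The degenerate Heisenberg category and its Grothendieck ring. arXiv:1812.03255.

\bibitem{BSW1} J.~Brundan, A.~Savage and B.~Webster. Heisenberg and Kac-Moody categorification. \emph{Selecta Math.} 26 (2020). arXiv:1907.11988.

\bibitem{Dup} B.~Dupont. Rewriting modulo isotopies in Khovanov-Lauda-Rouquier's categorification of quantum groups. arXiv:1907.09901.

\bibitem{Jon} V.~F.~R.~Jones. Hecke algebra representations of braid groups and link polynomials. \emph{Ann. of Math.} 126 (1987), 335--388.

\bibitem{KK} S.-J.~Kang and M.~Kashiwara. Categorification of highest weight modules via Khovanov-Lauda-Rouquier algebras. \emph{Invent. Math.} 190 (2012), 699--742.

\bibitem{Kas} M.~Kashiwara. Biadjointness in cyclotomic Khovanov-Lauda-Rouquier algebras. \emph{Publ. Res. Inst. Math. Sci.} 48 (2012), 501--524.

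\bibitem{KL1} M.~Khovanov and A.~D.~Lauda. A diagrammatic approach to categorification of quantum groups I. \emph{Represent. Theory} 13 (2009), 309--347.

\bibitem{KL2} M.~Khovanov and A.~D.~Lauda. A diagrammatic approach to categorification of quantum groups II. \emph{Trans. Amer. Math. Soc.} 363 (2011), 2685--2700.

\bibitem{KL3} M.~Khovanov and A.~D.~Lauda. A categorification of quantum $\mathrm{sl}(n)$. \emph{Quantum Topol.} 1 (2010), 1--92. arXiv:0807.3250.

\bibitem{Rou} R.~Rouquier. $2$-Kac-Moody algebras. arXiv:0812.5023.

\bibitem{SVV} P.~Shan, M.~Varagnolo and E.~Vasserot. On the center of quiver Hecke algebras. \emph{Duke Math. J.} 166 (2017), 1005--1101. arXiv:1411.4392.

\bibitem{Web1} B.~Webster. Knot invariants and higher representation theory. \emph{Mem. Amer. Math. Soc.} 250 (2017), no.~1191.

\bibitem{Web2} B.~Webster. Unfurling Khovanov-Lauda-Rouquier algebras. arXiv:1603.06311.

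\end{thebibliography}
\end{small}

\end{document}
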